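# Boundary regularity of bounded noncommutative rational functions on operator balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury, Martin and Shamovich proved that a noncommutative (NC) rational function bounded on the row ball extends analytically to a larger ball. We characterize the finite-dimensional operator spaces whose unit balls have this property. Among balls defined by finite matrix pencils, only the row and column balls have it. Among all operator balls it is generic, and it holds for $OH$ and for the Schatten classes $S_p^n$, $1<p<\infty$. For these spaces we also find the sharp growth rate forced by a boundary pole.

## 1. Introduction

Let $E$ be an operator space structure on $\mathbb C^d$. It assigns a norm $\|X\|$ to each $d$-tuple $X$ of matrices of a common, possibly rectangular, size. For tuples $A,X$ put
$$A(X)=\sum_jA_j\otimes X_j,\qquad \|A\|_*=\sup_{\|X\|\le1}\|A(X)\|.$$
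Thus $\|\cdot\|_*$ is the norm of the dual operator space $E^*$.

The *operator ball* $\mathbb B$ consists of the square tuples with $\|X\|<1$. We write $\overline{\mathbb B}$ for the closed ball, $\mathbb B(k)$ for the tuples of size $k$, and $\|f\|_\infty=\sup_{X\in\mathbb B}\|f(X)\|$. The spaces $\mathrm{Row}$ and $\mathrm{Col}$ have norms $\|\sum X_jX_j^*\|^{1/2}$ and $\|\sum X_j^*X_j\|^{1/2}$, and they are dual to each other.

Throughout, $r$ is an NC rational function with $0$ in its domain. Its Taylor series is $\sum_w\hat r(w)z^w$, with homogeneous parts $r_k$. Its minimal realization, of size $N$, is
$$r(X)=(b^*\otimes I)(I-\hat A(X))^{-1}(c\otimes I).$$
A *pole* is a square tuple $X$ with $\det(I-\hat A(X))=0$. The domain of $r$ is exactly the complement of its poles [KVV, V]. We call $r$ *bounded* if it has no pole in $\mathbb B$ and $\|r\|_\infty<\infty$.

### Previous results

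For $E=\mathrm{Row}$, Theorem A of Jury, Martin and Shamovich [JMS] says that the following are equivalent: $r$ is in the Fock space; $r$ is a Szegő kernel; $\hat A$ has joint spectral radius less than $1$; $r$ has no pole in a larger ball; $r$ has no pole in $\overline{\mathbb B}$; $r$ is in the disk algebra; $r$ is bounded. They show that boundedness does not exclude boundary poles on the NC bidisc, and remark that this implication "seems special to the row ball".

Shalit and Shamovich [SS, Corollary 2.12 and Theorem 3.4] introduced a spectral radius for every operator space and proved the equivalence (a)⇔(b) below for every $E$. Scherer, Shalit and Shamovich [SSS] extended this to pencils with operator coefficients. Bounded rational functions with boundary poles on the polydisc are studied further in [SS] and by Sampat and Tornes [ST].

To my knowledge, for $d\ge2$, boundedness was known to exclude boundary poles only for the row ball and its transpose, and no criterion was known.

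### Results

We first show that the conditions other than boundedness are equivalent on every operator ball.

**Theorem 1.** *For every $E$ and every $r$, the following are equivalent.*

- (a) *$\|S^{-1}\hat AS\|_*<1$ for some invertible $S$.*
- (b) *$r$ has no pole in $t\mathbb B$ for some $t>1$.*
- (c) *$r$ has no pole in $\overline{\mathbb B}$.*
- (d) *$r$ is bounded and is a uniform limit of polynomials on $\mathbb B$.*
- (e) *$\sum_k\|r_k\|_\infty^2<\infty$.*
- (f) *$\|r_k\|_\infty\to0$.*
- (g) *$r$ has no pole in the single level $\mathbb B(3N)$, and it extends continuously to the closure of that level.*

For the row ball, (e) is membership in the Fock space, and (a) expresses the spectral radius and Szegő kernel conditions.

Say that $E$ has the **JMS property** if every bounded $r$ satisfies (a)–(g). This means that the whole of Theorem A holds on $\mathbb B$.

A homogeneous polynomial $f$ with $\|f\|_\infty=1$ is *column-extreme* (cf. [JM]) if no nonzero homogeneous polynomial $g$ satisfies $\left\|\binom fg\right\|_\infty\le1$. It is *row-extreme* if no nonzero homogeneous polynomial $h$ satisfies $\|(f\ \ h)\|_\infty\le1$.

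We also use two geometric conditions. In both, the tuples have arbitrary sizes, $\|X\|\le1$, and $\xi$ is a unit vector.

- **(C)** If $\left\|\binom AC\right\|_*\le1$ and $\|A(X)\xi\|=1$, then $(C_j\otimes I)\xi=0$ for all $j$.
- **(R)** If $\|(A\ \ B)\|_*\le1$ and $\|A(X)^*\xi\|=1$, then $(B_j^*\otimes I)\xi=0$ for all $j$.

The main new results are the next three theorems.

**Theorem 2 (characterization).** *The following are equivalent.*

1. *$E$ has the JMS property.*
2. *All homogeneous polynomials of norm one are column-extreme, or all are row-extreme.*
3. *$E$ satisfies (C) or (R).*

Below, $(E_0,E_1)_\theta$ denotes complex interpolation. The spaces $OH$, $\ell_p^d$ and $S_p^n$ carry Pisier's operator space structures, recalled in §6. The ball of $OH$ is $\{X:\|\sum X_j\otimes\overline{X_j}\|<1\}$.

By Ruan's theorem, the operator space structures on $\mathbb C^d$ form a complete metric space under
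$$\operatorname{dist}(E,E')=\sup_{X\ne0}\big|\log(\|X\|_E/\|X\|_{E'})\big|.$$

**Theorem 3 (rigidity and genericity).** *Let $d\ge2$.*

- (i) *Suppose $\|X\|=\|\sum Q_j\otimes X_j\|$ for finite matrices $Q_j$. Then $E$ has the JMS property if and only if it is $\mathrm{Row}$ or $\mathrm{Col}$ after a linear change of variables.*
- (ii) *No minimal or maximal operator space has the property.*
- (iii) *For arbitrary $E_0$, for $E_1\in\{\mathrm{Row},\mathrm{Col},OH\}$ and $0<\theta<1$, the space $(E_0,E_1)_\theta$ has the property. So do $OH$, $\ell_p^d$, and all subspaces of quotients of $S_p^n$, for $1<p<\infty$.*
- (iv) *The structures with the property form a dense $G_\delta$ set. Its complement is also dense.*

Put $M_r(s)=\sup_{X\in\mathbb B}\|r(sX)\|$.

**Theorem 4 (sharp growth).** *Let $\dim E\ge2$, and set*
$$\gamma=\begin{cases}1/2&\text{if }E=(\mathrm{Row},\mathrm{Col})_\theta,\ \ 0\le\theta\le1,\\ \min(1/p,\,1-1/p)&\text{if }E=\ell_p^d\text{ or }S_p^n,\ \ 1<p<\infty.\end{cases}$$
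*If $r$ has a pole in $\overline{\mathbb B}$ but none in $\mathbb B$, then $\liminf_{s\uparrow1}(1-s)^\gamma M_r(s)>0$. Some such $r$ satisfies $M_r(s)\le(1-s)^{-\gamma}$ for all $0<s<1$.*

So on these balls, including the row ball, "bounded" can be weakened to $M_r(s)=o((1-s)^{-\gamma})$, but not to $O((1-s)^{-\gamma})$.

## 2. Preliminaries

### Systems

Let $V=\sum_j\operatorname{ran}\hat A_j$ and $W=V\cap\bigcap_j\ker\hat A_j$. Identify $V/W$ with $\mathbb C^n$, where $n\le N$. Let $A_j,B_j,C_j$ be induced on this space by $\hat A_j$, $\hat A_jc$, $b^*\hat A_j$, and put $D_j=b^*\hat A_jc$. Then $\hat r(iwj)=C_iA^wB_j$ and
$$r(X)=r(0)I+D(X)+C(X)(I-A(X))^{-1}B(X).$$
We call $(A,B,C,D)$ the *minimal system* of $r$.

Minimality of $(\hat A,b,c)$ implies that the vectors $A^wB_j$ span $\mathbb C^n$ (*controllability*) and that the rows $C_iA^w$ span its dual (*observability*). Words with $|w|<n$ suffice in both cases. Since $\hat A$ acts as zero on $W$ and on $\mathbb C^N/V$, we have $\det(I-A(X))=\det(I-\hat A(X))$.

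A vector $\xi=\sum e_a\otimes\xi_a\in\mathbb C^n\otimes\mathbb C^k$ has *components* $\xi_a$. Their span has dimension equal to the Schmidt rank of $\xi$. The *left support* of $\xi$ is the smallest subspace $L$ with $\xi\in L\otimes\mathbb C^k$.

**Lemma 5.** *(i) If $A(X)\xi=\xi\ne0$, then $\det(I-A(X'))=0$ for a compression $X'$ of $X$ whose size is the Schmidt rank of $\xi$. In particular, every pole has a compression of size at most $N$ that is a pole.*

*(ii) If $r$ has no pole in $\mathbb B$, then $\|r\|_\infty=\sup_{X\in\mathbb B(N+2)}\|r(X)\|$.*

*Proof.* (i) Compress $X$ to the span of the components of $\xi$.

(ii) Given $X\in\mathbb B$ and a vector $u$, put $x=(I-A(X))^{-1}B(X)u$ and $y=r(X)u$. Let $X'$ be the compression of $X$ to the span of $u$, $y$ and the components of $x$. The equations
$$x=A(X)x+B(X)u,\qquad y=r(0)u+C(X)x+D(X)u$$
remain true for $X'$. Hence $r(X')u=y$. Pad $X'$ with zeros to size $N+2$. ∎

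The next lemma is a bounded real lemma for arbitrary operator balls. For structured NC systems see [BGM, BGH], and for the row ball see [JM]. The proof uses a separation argument of the kind familiar in robust control.

**Lemma 6.** *Suppose $r$ is bounded, $r(0)=0$ and $\|r\|_\infty\le1$. After a change of basis in $\mathbb C^n$, the minimal system $\mathbf M=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ satisfies $\|\mathbf M\|_*\le1$.*

*Proof.* For $x\in\mathbb C^n\otimes\mathbb C^k$ let $\Gamma(x)$ be the Gram matrix of its components, so that $\operatorname{tr}(P\,\Gamma(x))=\langle(P\otimes I)x,x\rangle$. Consider
$$\mathcal K=\Big\{\big(\Gamma(x')-\Gamma(x),\ \|y\|^2-\|u\|^2\big):\ X\in\mathbb B,\ \tbinom{x'}y=\mathbf M(X)\tbinom xu\Big\}.$$
Direct sums and scaling of vectors show that $\mathcal K$ is a convex cone.

We claim that $\Gamma(x')\ge\Gamma(x)$ forces $\|y\|\le\|u\|$. Under this hypothesis there is a contraction $T$ with $(I\otimes T)x'=x$. Put
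$$J'=\begin{pmatrix}T\\(I-T^*T)^{1/2}\end{pmatrix},\qquad J=(I\ \ 0),\qquad\tilde X=J'XJ\in\mathbb B,\qquad\tilde x=(I\otimes J')x'.$$
Since $(I\otimes J)\tilde x=x$, we get
$$\mathbf M(\tilde X)\binom{\tilde x}{J^*u}=\binom{\tilde x}{J'y}.$$
Thus $r(\tilde X)J^*u=J'y$. Both $J^*$ and $J'$ are isometries, so the claim follows.

Hence $\mathcal K$ misses the open cone $\{(H,t):H>0,\ t>0\}$. Separation gives $P\ge0$ and $\lambda\ge0$, not both zero, such that
$$\langle(P\otimes I)x',x'\rangle+\lambda\|y\|^2\le\langle(P\otimes I)x,x\rangle+\lambda\|u\|^2\tag{1}$$
for all the data defining $\mathcal K$.

Take $X$ to be a small multiple of a basis vector $e_j\in\mathbb C^d$, and take $u=0$. This shows that $\ker P$ is invariant under each $A_j$ and is killed by each $\lambda C_j$. If $\lambda=0$, then taking $x=0$ gives $B_j\in\ker P$. Controllability then gives $P=0$, a contradiction.

So we may take $\lambda=1$, and observability gives $P>0$. By (1), the change of basis $P^{1/2}$ works. ∎

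### Homogeneous polynomials

Let $f=\sum_{|w|=k}f_wz^w$ be homogeneous, possibly with matrix coefficients. For rectangular tuples of compatible sizes put
$$f(X^1,\dots,X^k)=\sum_w f_w\otimes X^1_{w_1}\cdots X^k_{w_k}.$$
This is a corner of $f(Z)$, where $Z$ has $X^1,\dots,X^k$ on its block superdiagonal and zeros elsewhere. Since $\|Z\|=\max_i\|X^i\|$, scaling gives
$$\|f(X^1,\dots,X^k)\|\le\|f\|_\infty\prod_i\|X^i\|.\tag{2}$$
For scalar homogeneous $f,g$ it follows that
$$\|fg\|_\infty=\|f\|_\infty\|g\|_\infty.\tag{3}$$
Indeed, (2) gives $\|f(X)Tg(Y)\|\le\|fg\|_\infty$ for all $X,Y\in\mathbb B$ and all contractions $T$. Now choose a suitable $T$ of rank one.

### Transposition

The opposite space $E^{\mathrm{op}}$ has norm $\|(X_1^T,\dots,X_d^T)\|$. Its dual is $(E^*)^{\mathrm{op}}$, because $A(X)^T=A^T(X^T)$. Passing to $E^{\mathrm{op}}$ exchanges (C) and (R). After reversing words, it also exchanges column-extreme and row-extreme polynomials.

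## 3. Proof of Theorem 1

The equivalence (a)⇔(b) is the theorem of [SS], and (b)⇒(c) is trivial. The poles of size $N$ form a closed set, so compactness and Lemma 5(i) give (c)⇒(b).

Under (a), the norms $\|r_k\|_\infty$ decay geometrically, which gives (d) and (e). The implications (d)⇒(g) and (e)⇒(f) are immediate.

**(f)⇒(c).** Let $X\in\overline{\mathbb B}$. By minimality, each block entry of $\hat A(X)^k$ is a linear combination, with coefficients independent of $k$, of finitely many operators
$$(b^*\hat A^u\otimes I)\,\hat A(X)^k\,(\hat A^vc\otimes I).$$
Such an operator is the value of $r_{|u|+k+|v|}$ at the list consisting of the tuples $e_{u_i}I$, then $k$ copies of $X$, then the tuples $e_{v_i}I$. By (2) it tends to $0$. So $\hat A(X)^k\to0$, and $X$ is not a pole.

The same estimate shows that $\sup_k\|r_k\|_\infty<\infty$ excludes poles in $\mathbb B$. Thus our definition of "bounded" agrees with requiring that the Taylor series define a bounded NC function on $\mathbb B$.

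**(g)⇒(c).** By Lemma 5, $r$ is bounded. Applying Lemma 6 to a multiple of $r-r(0)$, we may assume $\|A\|_*\le1$.

Suppose $X\in\overline{\mathbb B}$ is a pole. We may take its size to be at most $N$. The contraction $A(X)$ has a nonzero fixed space. Let $\Pi$ be the orthogonal projection onto it. Then
$$\varepsilon\big(I-(1-\varepsilon)^2A(X)\big)^{-1}\to\Pi/2\qquad(\varepsilon\downarrow0).$$
By minimality there are words $u=iw$ and $v=w'j$ of length at most $n$, and unit vectors $x,y$, such that
$$(C_iA^w\otimes y^*)\,\Pi\,(A^{w'}B_j\otimes x)\ne0.\tag{4}$$

Fix $\kappa>0$ with $\kappa\|e_l\|<1$ for all $l$. Define a block upper bidiagonal tuple $Z_{\varepsilon,\tau}$ as follows.

- Its diagonal consists of $|u|$ scalar zeros, then $(1-\varepsilon)^2X$, then $|v|$ scalar zeros.
- Its superdiagonal consists of the vectors $\kappa e_l$, as $l$ runs through the letters of $uv$. The two entries adjacent to the middle block are multiplied by $\tau y^*$ and $\tau x$, respectively. Call these two entries $\tau U$ and $\tau U'$.

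After separately permuting rows and columns, $Z_{\varepsilon,\sqrt\varepsilon}$ is a direct sum of zeros, entries $\kappa e_l$, and the block
$$\begin{pmatrix}\sqrt\varepsilon\,U&0\\(1-\varepsilon)^2X&\sqrt\varepsilon\,U'\end{pmatrix}=\begin{pmatrix}0&1&0\\\sqrt{1-\varepsilon}&0&\sqrt\varepsilon\end{pmatrix}\begin{pmatrix}(1-\varepsilon)X&&\\&U&\\&&U'\end{pmatrix}\begin{pmatrix}\sqrt{1-\varepsilon}&0\\\sqrt\varepsilon&0\\0&1\end{pmatrix}.$$
The outer factors are contractions, so $Z_{\varepsilon,\sqrt\varepsilon}\in\mathbb B$. Clearly $Z_{\varepsilon,0}\in\mathbb B$ as well. Both have size at most $3N$, and they have the same limit as $\varepsilon\downarrow0$.

Summing the Taylor series, the top right entry of $r(Z_{\varepsilon,\tau})$ is
$$\kappa^{|uv|}\tau^2\,(C_iA^w\otimes y^*)\big(I-(1-\varepsilon)^2A(X)\big)^{-1}(A^{w'}B_j\otimes x).$$
This vanishes for $\tau=0$. For $\tau=\sqrt\varepsilon$ it has a nonzero limit, by (4). After padding with zeros, this contradicts (g). ∎

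## 4. Proof of Theorem 2

First observe that $\mathrm{Row}$ satisfies (C). For this space, Cauchy–Schwarz gives $\|A(X)\xi\|^2\le\sum\|(A_j\otimes I)\xi\|^2$. The hypothesis $\left\|\binom AC\right\|_*\le1$ means $\sum(A_j^*A_j+C_j^*C_j)\le I$. Hence
$$\sum_j\|(C_j\otimes I)\xi\|^2\le2\big(1-\|A(X)\xi\|\big).\tag{5}$$
In particular, (C) and (R) hold when $d=1$.

### Condition 3 implies condition 1

Suppose a bounded $r$ has a pole $X\in\overline{\mathbb B}$. Normalize $r$ and choose its minimal system as in Lemma 6. Let $A(X)\xi=\xi$ with $\|\xi\|=1$, and let $P$ project onto the left support $L\ne0$ of $\xi$.

If (C) holds, apply it to the contractive column with top block $PA$ and remaining blocks $P^\perp A$ and $C$. Since $(PA)(X)\xi=\xi$, we obtain $P^\perp A_jP=0$ and $C_jP=0$. This contradicts observability.

If (R) holds, apply it to the contractive row $(AP\ \ AP^\perp\ \ B)$. Here $\|(AP)(X)^*\xi\|=1$, because $\langle(AP)(X)\xi,\xi\rangle=1$. We obtain $PA_jP^\perp=0$ and $PB_j=0$. This contradicts controllability.

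### Condition 1 implies condition 2

**Lemma 7.** *Let $f_1,f_2,g,h$ be homogeneous polynomials, with $f_1,f_2$ of positive degree. Suppose that $\left\|\binom{f_1}g\right\|_\infty\le1$ and $\|(f_2\ \ h)\|_\infty\le1$. Then $r=g(1-f_2f_1)^{-1}h$ is bounded, and $\|r\|_\infty\le1$.*

*Proof.* Evaluate at $X\in\mathbb B$, where $\|f_2f_1\|<1$ by homogeneity. Given a vector $u$, put $x=(1-f_2f_1)^{-1}hu$. Then $x=f_2(f_1x)+hu$, so
$$\|f_1x\|^2+\|gx\|^2\le\|x\|^2\le\|f_1x\|^2+\|u\|^2.$$
Hence $\|gx\|\le\|u\|$. ∎

If condition 2 fails, Lemma 7 applies with $\|f_1\|_\infty=\|f_2\|_\infty=1$ and $g,h\ne0$. By (3), every homogeneous part $g(f_2f_1)^kh$ of the resulting bounded function has norm $\|g\|_\infty\|h\|_\infty$. So (f) fails.

### Condition 2 implies condition 3

We must convert a matricial failure of (C) into a statement about scalar polynomials. We may assume $d\ge2$. The key step is a weighted version of Lewis's determinant maximization [L].

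**Lemma 8.** *For $\frac12\le t<1$ there are tuples $A,X$ of $2\times1$ matrices with $\|A\|_*\le1$, $\|X\|\le1$ and*
$$A(X)=\sqrt t\,e_1\otimes e_1+\sqrt{1-t}\,e_2\otimes e_2.$$

*Proof.* Write a $2\times1$ tuple as $\binom xy$ with $x,y\in\mathbb C^d$. Let $X=\binom xy$ maximize
$$|x_1|^{2t-1}\,|x_1y_2-x_2y_1|^{1-t}$$
over the closed unit ball. The first factor is omitted when $t=\frac12$. The maximum is positive.

Let $\varphi$ be the complex differential at $X$ of $(2t-1)\log x_1+(1-t)\log(x_1y_2-x_2y_1)$. Homogeneity gives $\varphi(X)=1$. Maximality and convexity give $\operatorname{Re}\varphi(U-X)\le0$ whenever $\|U\|\le1$. Thus $\|\varphi\|=1$.

Consequently $T\mapsto\varphi(TX)$ is a unital contractive functional on $M_2$, hence a state. Direct computation gives
$$\varphi(TX)=tT_{11}+(1-t)T_{22}+\nu T_{12}$$
for some scalar $\nu$. States are Hermitian, so $\nu=0$.

We now use the Effros–Ruan factorization [ER, §2.3]. It says that every norm-one functional on $M_k(E)$ has the form $U\mapsto\langle A(U)\xi,\eta\rangle$, where $A$ is a $k\times k$ tuple with $\|A\|_*\le1$ and $\xi,\eta$ are unit vectors. Apply it to $\varphi$ composed with the projection onto the first column, and absorb the relevant part of $\xi$ into $A$. We obtain $\varphi(U)=\langle A(U),\eta\rangle$ with $A$ of size $2\times1$, $\|A\|_*\le1$ and $\|\eta\|=1$.

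Since $\varphi(X)=1$, we have $A(X)=\eta$. Therefore
$$\langle(I\otimes T)\eta,\eta\rangle=\varphi(TX)=tT_{11}+(1-t)T_{22}.$$
So $\eta=\sqrt t\,a_1\otimes e_1+\sqrt{1-t}\,a_2\otimes e_2$ with $a_1,a_2$ orthonormal. Multiply $A$ on the left by a suitable unitary. ∎

**Lemma 9.** *For each unit vector $\xi\in\mathbb C^n\otimes\mathbb C^k$ there are a homogeneous $n\times1$ matrix polynomial $\Phi$ with $\|\Phi\|_\infty\le1$, and tuples $X^1,\dots,X^l$ of norm at most $1$, such that $X^l$ has one column and $\Phi(X^1,\dots,X^l)=\xi$.*

*Proof.* We may multiply $\Phi$ and $X^1$ on the left by isometries. So it suffices to treat $\xi=\sum_{i\le m}\sigma_ie_i\otimes e_i$ with $\sigma_1\ge\dots\ge\sigma_m>0$. We use induction on the Schmidt rank $m$.

Choose $z\in\mathbb C^d$ and a linear form $\ell$ with $\|z\|=\|\ell\|_*=\ell(z)=1$. For $m=1$, take $\Phi=\ell$ and $X^1=z$.

For $m\ge2$, the induction hypothesis applies to
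$$\xi'=\sum_{i\le m-2}\sigma_ie_i\otimes e_i+(\sigma_{m-1}^2+\sigma_m^2)^{1/2}e_{m-1}\otimes e_{m-1}.$$
Take $A,X$ from Lemma 8 with $t=\sigma_{m-1}^2/(\sigma_{m-1}^2+\sigma_m^2)$. Put $A'=\ell I_{m-2}\oplus A$ and $X'=zI_{m-2}\oplus X$. Then $A'(X')\xi'=\xi$. Multiply the polynomial for $\xi'$ on the left by the pencil $A'$, and put $X'$ at the front of the list of tuples. ∎

Suppose now that (C) fails for $A,C,X,\xi$. Deleting rows, we may assume that $C$ has one row and that $(C_j\otimes I)\xi\ne0$ for some $j$. Put $\eta=A(X)\xi$, a unit vector.

Take $\Phi$ from Lemma 9 for $\xi$. Next apply Lemma 9 to $\bar\eta$ in $E^{\mathrm{op}}$ and transpose. This gives a homogeneous row polynomial $\Psi$ with $\|\Psi\|_\infty\le1$ that takes the value $\eta^*$ at a list of tuples of norm at most $1$.

The scalar homogeneous polynomials $f=\Psi A\Phi$ and $g=C\Phi$ satisfy
$$\binom fg=\begin{pmatrix}\Psi&0\\0&1\end{pmatrix}\binom AC\Phi,$$
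so this column is contractive. At the concatenated list of tuples, $f$ takes the value $\eta^*A(X)\xi=1$. Hence $\|f\|_\infty=1$ by (2). Also $g\ne0$, because
$$g(e_jI,X^1,\dots,X^l)=(C_j\otimes I)\xi.$$
Thus $f$ is not column-extreme.

By transposition, failure of (R) gives a norm-one homogeneous polynomial that is not row-extreme. This completes the proof of Theorem 2. ∎

## 5. Rigidity: proof of Theorem 3(i) and (ii)

Write a functional on $m\times dm$ tuples as $\varphi(U)=\sum\varphi_{(j,a),b}(U_j)_{ab}$. Let $\Sigma_m$ be the set of norm-one functionals for which the $dm\times dm$ matrix $[\varphi_{(j,a),b}]$ is invertible. This set is dense in the unit sphere. It is connected, being a continuous image of $GL_{dm}(\mathbb C)$.

**Lemma 10.** *Assume (C). Let $\varphi\in\Sigma_m$ be given by $\varphi(U)=\langle Q(U)\xi,\eta\rangle$, where $\|Q\|_*\le1$ and $\xi=\sum\xi_b\otimes e_b$, $\eta=\sum\eta_a\otimes e_a$ are unit vectors. Put $K_0=\operatorname{span}\{\xi_b\}$ and $H_0=\operatorname{span}\{\eta_a\}$.*

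*Then the $\eta_a$ form a basis of $H_0$. Both $\{\xi_b\}$ and $\{Q_j^*\eta_a\}$ are bases of $K_0$. Moreover $Q_jK_0\subset H_0$ for all $j$.*

*Proof.* The matrix $\varphi_{(j,a),b}=\langle\xi_b,Q_j^*\eta_a\rangle$ is invertible, so all three families are linearly independent.

Choose $X$ with $\|X\|=\varphi(X)=1$. Then $Q(X)\xi=\eta$ and $Q(X)^*\eta=\xi$. The second equation gives $K_0\subset\operatorname{span}\{Q_j^*\eta_a\}$, and both spaces have dimension $dm$.

Finally, apply (C) with $A=P_{H_0}Q$ and $C=P_{H_0}^\perp Q$. This gives $Q_jK_0\subset H_0$. ∎

### Proof of (i)

The spaces $\mathrm{Row}$ and $\mathrm{Col}$ have the property by (5), transposition and Theorem 2. For the converse, let $Q_j:K\to H$ define $E$, with $H,K$ finite-dimensional. By Theorem 2 and transposition, it suffices to show that (C) forces $E$ to be $\mathrm{Row}$ after a linear change of variables.

Let $\mathfrak A\subset B(H\oplus K)$ be the finite-dimensional $C^*$-algebra generated by the two coordinate projections and the $Q_j$, viewed as off-diagonal operators. Write $Q^{(k)}$ for the direct sum of $k$ copies of $Q$.

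By Hahn–Banach and the singular value decomposition, each $\varphi\in\Sigma_m$ has an expression
$$\varphi(U)=\langle Q^{(k)}(U)\xi,\eta\rangle,\qquad\|\xi\|=\|\eta\|=1.\tag{6}$$
One may always take $k=m\dim H$. By Lemma 10, any expression (6) yields an $\mathfrak A$-invariant subspace $H_0\oplus K_0$ of dimension $m+dm$, and thus a representation of $\mathfrak A$.

*Step 1: its unitary equivalence class depends only on $\varphi$.* Given two expressions, the vectors $(\xi\oplus\xi')/\sqrt2$ and $(\eta\oplus\eta')/\sqrt2$ give a third. The coordinate projections map its invariant subspace onto each of the first two. These maps intertwine the representations and are bijective by dimension. Similar $*$-representations are unitarily equivalent. Denote the common class by $\pi(\varphi)$.

*Step 2: $\pi$ is constant on $\Sigma_m$.* There are finitely many classes of dimension $m+dm$, and they are distinguished by their characters. Suppose $\varphi_i\to\varphi$ in $\Sigma_m$ and all $\pi(\varphi_i)$ coincide. Use expressions (6) with $k=m\dim H$, and pass to a subsequence along which the vectors converge. The limit is an expression for $\varphi$.

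Its spanning vectors are independent, so the projections onto the invariant subspaces converge. Hence the characters converge, and $\pi(\varphi)=\pi(\varphi_i)$. So the finitely many fibres of $\pi$ are closed. Since $\Sigma_m$ is connected, $\pi$ is constant.

*Step 3: identification of the class.* Fix $\varphi_1\in\Sigma_1$ and an expression (6) for it. Let $G_j:K_0\to H_0$ be the restriction of $Q_j^{(k)}$. By Lemma 10, $G_1,\dots,G_d$ are linearly independent $1\times d$ matrices. Thus $\|G(X)\|$ is the row norm after an invertible linear change of variables. Also $\|G(X)\|\le\|X\|$.

Divide an $m\times dm$ tuple $U$ into $1\times d$ blocks $U^{ab}$. The functional $\frac1m\sum_a\varphi_1(U^{aa})$ lies in $\Sigma_m$. It has an expression built from $m$ orthogonal copies of the expression for $\varphi_1$. Its class is therefore that of $G^{(m)}$.

By Step 2, every $\varphi\in\Sigma_m$ has this class. Then (6) gives $|\varphi(U)|\le\|G(U)\|$ for all $\varphi\in\Sigma_m$. By density, $\|U\|\le\|G(U)\|$ for all $m\times dm$ tuples. Padding with zeros gives $\|X\|=\|G(X)\|$ in all sizes. ∎

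### Proof of (ii)

Let $E$ be minimal. Its dual unit ball in size $1\times d$ is the convex hull of the compact set of functionals $U\mapsto\ell(U)x$, where $\ell$ is a linear form, $\|\ell\|_*\le1$ and $\|x\|=1$. So any $\varphi\in\Sigma_1$ has an expression as in Lemma 10 with diagonal matrices $Q_j$.

If (C) held, the lemma would give $Q_iQ_j^*\eta=g_{ij}\eta$, where $(g_{ij})$ is the invertible Gram matrix of the vectors $Q_j^*\eta$. Reading off a nonzero coordinate of $\eta$ shows that $(g_{ij})$ has rank at most one. Hence (C) fails. Since $E=E^{\mathrm{op}}$, so does (R).

Now let $E$ be maximal. Its dual is minimal, so $\|A\|_*$ is the supremum of $\|A(z)\|$ over scalar points $\|z\|\le1$. Let $z_0$ be such a point of largest Euclidean length $\varrho$. Choose $z'\perp z_0$ of length $\varrho$, and put
$$\ell=\langle\cdot,z_0\rangle/\varrho^2,\qquad\mu=\langle\cdot,z'\rangle/\varrho^2.$$
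Then $\ell(z_0)=1$, and $|\ell|^2+|\mu|^2\le1$ on the scalar ball. So $\ell$ is neither column-extreme nor row-extreme. ∎

## 6. Interpolation: proof of Theorem 3(iii) and (iv)

We use the following results of Pisier [P1, P2].

- The space $E_\theta=(E_0,E_1)_\theta$ is defined by complex interpolation of the norms in each matrix size, and $E_\theta^*=(E_0^*,E_1^*)_\theta$ completely isometrically.
- $OH=(\mathrm{Row},\mathrm{Col})_{1/2}$.
- By definition, $\ell_p^d=(\min\ell_\infty^d,\max\ell_1^d)_{1/p}$ and $S_p^n=(M_n,M_n^*)_{1/p}$, with the entrywise pairing. Both equal $OH$ when $p=2$.

By reiteration, for $1<p<\infty$ the spaces $\ell_p^d$ and $S_p^n$ have the form
$$(E_0,OH)_\theta,\qquad\theta=2\min(1/p,\,1-1/p).\tag{7}$$
Here $E_0$ is the endpoint $p=\infty$ when $p\ge2$, and the endpoint $p=1$ when $p<2$.

We need quantitative versions of (C) and (R). Say that $E$ satisfies $(\mathrm C_\alpha)$ if there is a constant $\Lambda$ such that
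$$\|(C_j\otimes I)\xi\|\le\Lambda\big(1-\|A(X)\xi\|\big)^\alpha$$
whenever $\left\|\binom AC\right\|_*\le1$, $\|X\|\le1$ and $\|\xi\|=1$. Say that $E$ satisfies $(\mathrm R_\beta)$ if $E^{\mathrm{op}}$ satisfies $(\mathrm C_\beta)$.

With the convention $0^0=1$, every space satisfies $(\mathrm C_0)$ and $(\mathrm R_0)$. By (5), $\mathrm{Row}$ satisfies $(\mathrm C_{1/2})$ and $\mathrm{Col}$ satisfies $(\mathrm R_{1/2})$. A positive exponent implies (C) or (R), respectively.

**Lemma 11.** *If $E_i$ satisfies $(\mathrm C_{\alpha_i})$ for $i=0,1$, then $E_\theta$ satisfies $(\mathrm C_\alpha)$ with $\alpha=(1-\theta)\alpha_0+\theta\alpha_1$. The same holds for the conditions $(\mathrm R_\beta)$.*

*Proof.* Let $0<\theta<1$, and take admissible $A,C,X,\xi$ for $E_\theta$. Choose a unit vector $\eta$ with $\langle A(X)\xi,\eta\rangle=\|A(X)\xi\|$, and fix $0<\lambda<1$.

There are bounded functions $\binom{A^\zeta}{C^\zeta}$ and $X^\zeta$, continuous on the strip $0\le\operatorname{Re}\zeta\le1$ and analytic inside it, with values $\lambda\binom AC$ and $\lambda X$ at $\theta$. They can be chosen contractive in $E_i^*$ and $E_i$, respectively, on the line $\operatorname{Re}\zeta=i$.

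The bounded harmonic function
$$\psi(\zeta)=1-\operatorname{Re}\langle A^\zeta(X^\zeta)\xi,\eta\rangle$$
is nonnegative on both lines. On line $i$, the hypothesis gives $\|(C_j^\zeta\otimes I)\xi\|\le\Lambda_i\psi(\zeta)^{\alpha_i}$.

Harmonic measure at $\theta$ is $t_0\omega_0+t_1\omega_1$, where $t_0=1-\theta$, $t_1=\theta$, and $\omega_i$ is a probability measure on line $i$. Hence $\int\psi\,d\omega_i\le\psi(\theta)/t_i$. Subharmonicity of $\log\|(C_j^\zeta\otimes I)\xi\|$ and Jensen's inequality give
$$\lambda\|(C_j\otimes I)\xi\|\le\prod_{i=0,1}\big(\Lambda_i(\psi(\theta)/t_i)^{\alpha_i}\big)^{t_i}.$$
Since $\psi(\theta)=1-\lambda^2\|A(X)\xi\|$, letting $\lambda\to1$ proves the first claim. The second follows by transposition. ∎

Lemma 11 and (7) give the following exponents for $(\mathrm C_\alpha)$ and $(\mathrm R_\beta)$, with $\gamma$ as in Theorem 4.

| Space | $\alpha$ | $\beta$ |
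|---|---|---|
| $(\mathrm{Row},\mathrm{Col})_\theta$ | $(1-\theta)/2$ | $\theta/2$ |
| $OH$ | $1/4$ | $1/4$ |
| $\ell_p^d$, $S_p^n$ | $\gamma/2$ | $\gamma/2$ |

### Proof of (iii)

By Lemma 11 and Theorem 2, only the assertion about subspaces and quotients remains. Condition (C) is independent of coordinates. A tuple with $\left\|\binom AC\right\|_*\le1$ is the same thing as a complete contraction from the space into matrices.

For a subspace, extend this map by the Arveson–Wittstock theorem. For a quotient, compose it with the quotient map and lift $X$ with the same norm. Thus (C) passes to both. ∎

### Proof of (iv)

Consider the structures admitting a violation of (C) with all matrix sizes at most $m$ and $\max_j\|(C_j\otimes I)\xi\|\ge1/m$. They form a closed set. Indeed, along a convergent sequence of structures the norms and dual norms converge, and a subsequence of the violating data converges.

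Hence (C) defines a $G_\delta$ set. So does (R), and so does their union. This union is dense by (iii), because
$$\operatorname{dist}\big(E,(E,\mathrm{Row})_\theta\big)\le\theta\operatorname{dist}(E,\mathrm{Row}).$$

For density of the complement, choose $z\in\mathbb C^d$ and linear forms $\ell$ and $\mu\ne0$ with $\|z\|=\|\ell\|_*=\ell(z)=1$ and $\mu(z)=0$. The structures
$$\|X\|_\varepsilon=\max\big(\|X\|,\ \|(\ell+\varepsilon\mu)(X)\|,\ \|(\ell-\varepsilon\mu)(X)\|\big)$$
converge to $E$ as $\varepsilon\downarrow0$. In each of them $\ell$ has norm one. By the parallelogram law, both $\binom\ell{\varepsilon\mu}$ and $(\ell\ \ \varepsilon\mu)$ are contractive. By Theorem 2, these structures lack the JMS property. ∎

## 7. Proof of Theorem 4

### The lower bound

The lower bound follows from the table in §6 and the next proposition.

**Proposition 12.** *Suppose $E$ satisfies $(\mathrm C_\alpha)$ and $(\mathrm R_\beta)$ with $\alpha+\beta>0$. If $r$ has a pole in $\overline{\mathbb B}$ but none in $\mathbb B$, then*
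$$\liminf_{s\uparrow1}(1-s)^{\alpha+\beta}M_r(s)>0.$$

*Proof.* We may assume $r(0)=0$. By Lemma 5(ii) and compactness, $0<M_r(s)<\infty$ for $0<s<1$.

Apply Lemma 6 to $r^s(X)=r(sX)/M_r(s)$. This gives a contractive minimal system $(A^s,B^s,C^s,D^s)$ with $A^s=sS_sAS_s^{-1}$. Its entries are bounded independently of $s$.

Choose a pole $X\in\overline{\mathbb B}$ of smallest possible size $k$. Transporting a fixed vector of $A(X)$ by $S_s\otimes I$ and normalizing gives unit vectors $\xi_s\in\mathbb C^n\otimes\mathbb C^k$ with
$$A^s(X)\xi_s=s\xi_s.$$

We claim that the $k$-th Schmidt coefficient of $\xi_s$ stays bounded away from zero as $s\to1$. Otherwise, along a subsequence, $A^s\to A'$ and $\xi_s\to\xi'$, where $A'(X)\xi'=\xi'$ and $\xi'$ has Schmidt rank less than $k$. Lemma 5(i), applied to $A'$, gives $X'\in\overline{\mathbb B}$ of size less than $k$ with
$$0=\det(I-A'(X'))=\lim\det(I-sA(X'))=\det(I-A(X')).$$
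This contradicts the choice of $k$.

Let $P=P_s$ project onto the left support of $\xi_s$. Both $\|(PA^s)(X)\xi_s\|$ and $\|(A^sP)(X)^*\xi_s\|$ are at least $s$. Apply $(\mathrm C_\alpha)$ to the column with blocks $PA^s,P^\perp A^s,C^s$. Apply $(\mathrm R_\beta)$ to the row $(A^sP\ \ A^sP^\perp\ \ B^s)$. Using the lower bound on the Schmidt coefficients, we get
$$\|P^\perp A_j^sP\|+\|C_j^sP\|=O((1-s)^\alpha),\qquad\|PA_j^sP^\perp\|+\|PB_j^s\|=O((1-s)^\beta).\tag{8}$$

Consider a Taylor coefficient $C_i^s(A^s)^wB_j^s$ of $r^s$ of degree at most $2n$. Insert $I=P+P^\perp$ between consecutive factors and expand. In any term containing a $P$, the factor to the left of the leftmost $P$ obeys the first estimate in (8). The factor to the right of the rightmost $P$ obeys the second.

So, up to an error $O((1-s)^{\alpha+\beta})$, this coefficient agrees with the corresponding coefficient of the system compressed to $\operatorname{ran}P^\perp$. That system has state dimension less than $n$. Consequently the Hankel matrix
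$$H_s=\big[\widehat{r^s}(uv)\big]_{1\le|u|,|v|\le n}$$
is within $O((1-s)^{\alpha+\beta})$ of a matrix of rank less than $n$. Its $n$-th singular value therefore satisfies $\sigma_n(H_s)=O((1-s)^{\alpha+\beta})$.

On the other hand, the corresponding Hankel matrix $H$ of $r$ has rank $n$, by controllability and observability. We have $H_s=M_r(s)^{-1}\Delta H\Delta$ with $\Delta=\operatorname{diag}(s^{|u|})$. Hence
$$\sigma_n(H_s)\ge s^{2n}\sigma_n(H)/M_r(s).$$
Comparing the two estimates proves the proposition. ∎

### Sharpness

Say that a pair of nonzero linear forms $(\ell,\mu)$ has *type* $(\alpha,\beta)$ if, for all $0<s<1$ and with $\delta=1-s^2$,
$$\left\|\binom{s\ell}{\delta^\alpha\mu}\right\|_*\le1,\qquad\|(s\ell\ \ \delta^\beta\mu)\|_*\le1.$$

Types interpolate. Suppose $(\ell,\mu)$ has type $(\alpha_0,\beta_0)$ for $E_0$, and $(\kappa\ell,\kappa\mu)$ has type $(\alpha_1,\beta_1)$ for $E_1$, where $\kappa>0$. The bounded analytic function
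$$\zeta\mapsto\kappa^\zeta\binom{s\ell}{\delta^{(1-\zeta)\alpha_0+\zeta\alpha_1}\mu}$$
on the strip, and its row analogue, show that $(\kappa^\theta\ell,\kappa^\theta\mu)$ has type $(1-\theta)(\alpha_0,\beta_0)+\theta(\alpha_1,\beta_1)$ for $E_\theta$.

By direct computation, an orthonormal pair has type $(\frac12,0)$ for $\mathrm{Row}$ and type $(0,\frac12)$ for $\mathrm{Col}$. So it has type $(\frac{1-\theta}2,\frac\theta2)$ for $(\mathrm{Row},\mathrm{Col})_\theta$. In particular it has type $(\frac14,\frac14)$ for $OH$.

Now let $z_1,z_2$ be two coordinates of $\ell_p^d$, or two diagonal entries of $S_p^n$. We use (7).

- At the endpoint $p=\infty$, the pair $\big(\frac{z_1+z_2}2,\frac{z_1-z_2}2\big)$ has type $(0,0)$ by the parallelogram law. Take $\kappa=\sqrt2$. For $p\ge2$ this gives a pair of type $(\gamma/2,\gamma/2)$ whose first form is $2^{1/p-1}(z_1+z_2)$.
- At the endpoint $p=1$, the pair $(z_1,z_2)$ has type $(0,0)$, since $\|A_1z_1+A_2z_2\|_*=\max_j\|A_j\|$. Take $\kappa=1$. For $p<2$ this shows that $(z_1,z_2)$ has type $(\gamma/2,\gamma/2)$.

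In every case we have a pair $(\ell,\mu)$ of type $(\alpha,\beta)$ with $\alpha+\beta=\gamma$ and $\|\ell\|_*=1$. Put
$$r=\mu(1-\ell^2)^{-1}\mu.$$
This function has no pole in $\mathbb B$. By (3), its homogeneous parts $\mu\ell^{2k}\mu$ have constant nonzero norm. So it has a pole in $\overline{\mathbb B}$, by Theorem 1.

Finally, Lemma 7 with $f_1=f_2=s\ell$, $g=\delta^\alpha\mu$ and $h=\delta^\beta\mu$ gives
$$M_r(s)\le s^2\delta^{-\gamma}\le(1-s)^{-\gamma}.$$
This completes the proof of Theorem 4. ∎
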